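\documentclass[reqno]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\renewcommand\theenumi{\roman{enumi}}

\newcommand\eps{\varepsilon}
\newcommand\g{\mathfrak g}
\newcommand\m{\mathfrak m}
\newcommand\lat{\mathfrak t_{\mathbf Z}}
\newcommand\Q{\mathbf Q}
\newcommand\R{\mathbf R}
\newcommand\Z{\mathbf Z}
\newcommand\PP{\mathbf P}
\newcommand\HH{\mathcal H}
\newcommand\A{\mathcal A}
\newcommand\N{\mathcal N}
\newcommand\GW{\mathrm{GW}}
\newcommand\ev{\mathrm{even}}
\newcommand\LS{\mathrm{LS}}
\DeclareMathOperator\Log{Log}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\id{id}

\begin{document}

\title[Canonical equivariant extensions]{Canonical equivariant
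extensions without the Lefschetz property}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{53D20, 53D45, 55N91, 58A12}

\begin{abstract}
Lin and Sjamaar showed that on a compact Hamiltonian $G$-manifold with
the strong Lefschetz property each cohomology class has a canonical
equivariant extension.  We remove the Lefschetz hypothesis.  Our
extension is defined over the rationals, preserves the Poincar\'e
pairing, and commutes with all equivariant symplectomorphisms and all
group homomorphisms.  We also show that the hypothesis cannot be
removed from their $d_G\delta$-lemma, and we prove their conjecture on
the periodic equivariant de Rham complex.
\end{abstract}

\maketitle

\section{Introduction}

Kirwan \cite{kirwan} and Ginzburg \cite{ginzburg} proved that a
Hamiltonian action of a compact connected Lie group $G$ on a compact
symplectic manifold $(M,\omega)$ is \emph{equivariantly formal}: the
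restriction map $p\colon H_G(M)\to H(M)$ is surjective.  Every section
of $p$ gives an isomorphism of $H(BG)$-modules $H(BG)\otimes H(M)\cong
H_G(M)$, but the theorem does not say which section to take.

Lin and Sjamaar \cite{lin-sjamaar} found a preferred section when $M$
has the \emph{strong Lefschetz property}, which means that
$$
[\omega]^{n-k}\colon H^k(M;\R)\longrightarrow H^{2n-k}(M;\R)
$$
is bijective for all $k\le n$, where $2n=\dim M$.  Their tool was the
$d\delta$-lemma of Merkulov \cite{merkulov} and Guillemin
\cite{guillemin}, of which they also proved an equivariant analogue,
the $d_G\delta$-lemma.  Allday \cite{allday} then obtained a section
for every equivariantly formal action, at the price of choosing an
invariant Riemannian metric.  The choice matters.  On a four-manifold,
for instance, a conformal change preserves the harmonic two-forms but
alters the mean value by which their Hamiltonians are normalized.  For
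a circle action the Morse theory of the moment map also yields
distinguished equivariant classes (McDuff and Tolman
\cite{mcduff-tolman}), which are tied to that one circle and its
orientation.

In this paper we remove the Lefschetz hypothesis without introducing
any choice.  By a \emph{morphism} $(G',M')\to(G,M)$ of Hamiltonian
manifolds we mean a pair $(\rho,\psi)$ consisting of a homomorphism
$\rho\colon G'\to G$ and a $\rho$-equivariant symplectomorphism
$\psi\colon M'\to M$.  Our main result, Theorem \ref{theorem;main},
attaches to \emph{every} compact Hamiltonian $G$-manifold a section
$s\colon H(M;\Q)\to H_G(M;\Q)$ of $p$ in such a way that
$$
(\rho,\psi)^*\circ s=s'\circ\psi^*,\qquad
\int_Ms(a)s(a')=\int_Maa'
$$
for all morphisms $(\rho,\psi)$ and all classes $a$, $a'$.  Thus if two
compact groups act on $M$, the two extensions of a class agree on
every connected subgroup which the groups have in common, even when no
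metric is invariant under both.

The proof replaces Hodge theory with holomorphic spheres.  For a torus
$T$ we construct a natural \emph{connection} on the $H(BT)$-module
$H_T(M)$, and $s$ is radial parallel transport from the origin of
$\mathfrak t$.  The connection is the first-order variation of a
logarithm of the equivariant Seidel elements.  These elements and
their group law are due to Seidel \cite{seidel}, and Lalonde, McDuff
and Polterovich \cite{lmp,mcduff} discovered that they split the
cohomology of Hamiltonian fibrations over the two-sphere.  Deformed and
equivariant versions appear in \cite{fooo} and in the theory of shift
operators \cite{maulik-okounkov,iritani}.  The step that appears to be
new is to take the logarithm of their unipotent parts.  This makes the
splittings depend linearly on the circle subgroup, so that they fit
together.

We also determine what becomes of the Hodge theory of
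\cite{lin-sjamaar} without the Lefschetz property.  The Lin-Sjamaar
section can blow up as $\omega$ approaches a form for which the
property fails, so it has no continuous extension to all Hamiltonian
manifolds.  The $d_G\delta$-lemma holds up to degree $k$ if and only
if the Lefschetz property does.  On the other hand, both spectral
sequences of the periodic equivariant de Rham complex always
degenerate; for one of them this was conjectured at the end of
\cite{lin-sjamaar}.  Our section $s$ need not agree with that of Lin
and Sjamaar, although the two can be combined into one natural rule,
and we do not claim that $s$ depends continuously on $\omega$.

In Section \ref{section;gw} we recall the facts we need about
Gromov-Witten invariants and put them in equivariant form.  The
connection and the section are constructed in Section
\ref{section;extension}.  Section \ref{section;hodge} treats the Hodge
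theory.

\section{Equivariant Gromov-Witten invariants}\label{section;gw}

All symplectic manifolds are compact and connected.  Until Section
\ref{section;hodge} cohomology has rational coefficients, and $H_2$
stands for integral homology modulo torsion.

For a symplectic manifold $P$, a class $A\in H_2(P)$ and $k\ge3$ let
$\GW^P_A(\gamma_1,\dots,\gamma_k)$ be the genus zero Gromov-Witten
invariant of \cite{fukaya-ono,li-tian}.  We use the following standard
properties.  The invariant is multilinear and graded symmetric in the
$\gamma_i\in H(P)$ and is preserved by symplectomorphisms and by
deformations of the symplectic form.  It vanishes unless the degrees
add up to $\dim P+2c_1(A)+2k-6$ and $A$ is represented by a stable map
for every tame almost complex structure.  It is the ordinary count of
curves when the moduli space is regular.  Furthermore:
\begin{enumerate}
\item
$\GW_0^P$ is $\int_P\gamma_1\gamma_2\gamma_3$ for $k=3$ and is zero for
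$k>3$.
\item
For $A\ne0$ the invariant vanishes if an argument is $1$, and an
argument $\gamma$ of degree two can be removed at the cost of a factor
$\gamma(A)$ (the divisor axiom).
\item
The big quantum product is associative.
\end{enumerate}
Finally, spheres in a complex torus $Y$ are constant and unobstructed,
so the virtual class for $P\times Y$ is that for $P$ times $[Y]$.  Hence
\begin{equation}\label{equation;torus}
\GW_A^{P\times Y}(\gamma_1\times\theta_1,\dots,\gamma_k\times\theta_k)
=\pm\GW_A^P(\gamma_1,\dots,\gamma_k)\int_Y\theta_1\cdots\theta_k,
\end{equation}
where the sign is given by the Koszul rule.

We need one more result.  A \emph{cycle} is a smooth map from a closed
oriented manifold, and stands for its Poincar\'e dual class.

\begin{theorem}[{\cite[Theorem 1.2]{zinger}}]\label{theorem;zinger}
Equip $P$ with a tame almost complex structure and let $i\colon P'\to
P$ be a compact almost complex submanifold with normal bundle $N$.  Let
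$C_1,\dots,C_k$ be even-dimensional cycles, of which the first $l$ lie
in $P'$ and the others are transverse to $P'$.  Assume that every genus
zero stable map $v$ of class $A$ whose marked points $z_j$ lie on the
$C_j$ has its image in $P'$, that the normal part $D_v^N$ of its
linearized Cauchy-Riemann operator is complex linear and surjective,
and that evaluation $\ker D_v^N\to\bigoplus_{j\le l}N_{v(z_j)}$ is
bijective.  Then
$$
\GW^P_A(C_1,\dots,C_k)=\sum_{i_*A'=A}
\GW^{P'}_{A'}(C_1,\dots,C_l,C_{l+1}\cap P',\dots,C_k\cap P').
$$
\end{theorem}

This is the case of Zinger's theorem in which the obstruction bundle
has rank zero.  Complex linearity ensures that it is positively
oriented.

Now let $T$ be a torus with integral lattice $\lat$.  We regard
$R=H(BT)=\Q[x_1,\dots,x_r]$ as a ring of polynomials on $\mathfrak t$
and write $\m=(x_1,\dots,x_r)$.  Let $(X,\omega)$ be a Hamiltonian
$T$-manifold with moment map $\phi$.  By equivariant formality $H_T(X)$
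is a free $R$-module with $H_T(X)/\m H_T(X)=H(X)$.  Therefore the
$R$-valued pairing $(\gamma,\gamma')=\int_X\gamma\gamma'$ is perfect.

Let $B$ be a product of complex projective spaces and $c\in
H^2(B;\lat)$.  We denote by $\pi\colon X_c\to B$ the bundle with fibre
$X$ associated to the principal $T$-bundle with characteristic class
$c$.  Elements $f\in R$ and $\gamma\in H_T(X)$ induce classes $f(c)\in
H(B)$ and $\gamma_c\in H(X_c)$.  A principal connection gives a closed
coupling form representing $[\omega+\phi]_c$.  Adding a large multiple
of a K\"ahler form on $B$ we get a symplectic form on $X_c$, whose
deformation class is independent of the choices.  The connection and an
invariant tame almost complex structure on $X$ give a tame almost
complex structure on $X_c$ for which $\pi$ is holomorphic.  In
particular a stable map whose class is annihilated by $\pi_*$ lies in
a fibre.  By the Leray-Hirsch theorem $H_2(X)$ is a subgroup of
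$H_2(X_c)$.

\begin{lemma}\label{lemma;compare}
Let $P=X_c$, let $B'\subset B$ be a connected complex submanifold and
let $i\colon P'\to P$ be its preimage.  Let $A\in H_2(P)$ and
$\gamma_j\in H(P)$, and put $\gamma_j'=i^*\gamma_j$.
\begin{enumerate}
\item\label{item;product}
Suppose $B=B_1\times B_2$, $B'=B_1'\times B_2$ and $\pi_*A\in
H_2(B_2)$.  Then
$$
\GW_A^P([B']\gamma_1,\gamma_2,\dots,\gamma_k)
=\sum_{i_*A'=A}\GW_{A'}^{P'}(\gamma_1',\dots,\gamma_k').
$$
\item\label{item;diagonal}
Suppose $B=B_1\times\PP^1\times\PP^1$, $B'=B_1\times\Delta$ and
$\pi_*A=[\Delta]$, where $\Delta$ is the diagonal.  Let $e$ and $\eps$
be the point classes of $\PP^1\times\PP^1$ and $\Delta$.  Then
$$
\GW_A^P(e\gamma_1,e\gamma_2,e\gamma_3,\gamma_4,\dots)
=\sum_{i_*A'=A}
\GW_{A'}^{P'}(\eps\gamma_1',\eps\gamma_2',\eps\gamma_3',\gamma_4',\dots).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
First let all $\gamma_j$ have even degree.  After multiplying by
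integers we can represent all classes by cycles.  Since $\pi$ is a
holomorphic submersion, for a stable map $v$ into $P'$ the operator
$D_v^N$ is the Dolbeault operator of the pullback under $\pi v$ of the
normal bundle of $B'$.

In case \eqref{item;product} represent $[B']\gamma_1=i_*\gamma_1'$ by a
cycle in $P'$.  A stable map of class $A$ projects to a point of $B_1$,
so it lies in $P'$ if it meets this cycle.  The normal bundle pulls
back to a trivial bundle, so Theorem \ref{theorem;zinger} applies with
$l=1$.

In case \eqref{item;diagonal} choose distinct points $p_1$, $p_2$,
$p_3\in\Delta$ and represent $e\gamma_j=i_*(\eps\gamma_j')$ by a cycle
lying over $B_1\times\{p_j\}$.  A stable map of class $A$ through these
cycles projects to a point of $B_1$ and to a curve of bidegree $(1,1)$
meeting $\Delta$ in three points.  This curve must be $\Delta$.  So one
component of the domain projects isomorphically onto $\Delta$ and the
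others project to points.  The normal bundle of $\Delta$ is $\mathcal
O(2)$, which has no first cohomology and has exactly one section with
given values at $p_1$, $p_2$, $p_3$.  Theorem \ref{theorem;zinger} now
applies with $l=3$.

If an odd number of the $\gamma_j$ have odd degree, both sides vanish.
If $2m$ of them have odd degree, multiply these by the elements of a
basis of $H^1(Y)$, where $Y$ is a complex torus of real dimension $2m$.
Then apply the even case to $P\times Y$ and use \eqref{equation;torus}.
\end{proof}

Equivariant Gromov-Witten invariants go back to Givental
\cite{givental}; see \cite{hirschi} for general symplectic manifolds.
To stay within one construction of the virtual class we derive them
from the lemma.

\begin{proposition}\label{proposition;equivariant}
For $A\in H_2(X)$ and $\gamma_1,\dots,\gamma_k\in H_T(X)$ there is a
unique polynomial $f=\GW^T_A(\gamma_1,\dots,\gamma_k)\in R$ such that
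\begin{equation}\label{equation;define}
\int_Bf(c)=\GW_A^{X_c}(\gamma_{1,c},\dots,\gamma_{k,c})
\end{equation}
for all $B$ and $c$.  It is $R$-multilinear in the $\gamma_j$ and
commutes with pullback under homomorphisms of tori.  The three
properties listed at the beginning of this section hold for $\GW^T$.
\end{proposition}

\begin{proof}
Take the $\gamma_j$ homogeneous and write $\Phi(B,c)$ for the
right-hand side of \eqref{equation;define}.  It vanishes unless $B$ has
one particular dimension.  Let $U=(\PP^N)^{r+1}$ have hyperplane classes
$y_0,\dots,y_r$ and put $u=(y_1-y_0,\dots,y_r-y_0)$.  By Poincar\'e
duality there is $g\in H(U)$ such that
$$
\GW_A^{X_u}(\beta\gamma_{1,u},\gamma_{2,u},\dots,\gamma_{k,u})
=\int_U\beta g
$$
for all $\beta\in H(U)$.  Lemma
\ref{lemma;compare}\eqref{item;product} gives $\Phi(B,u|_B)=\int_Bg$
for every product of projective spaces $B$ embedded holomorphically in
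$U$.  (The only class $A'$ which contributes is $A$, since the stable
maps in question lie in fibres.)  Taking products of linear subspaces
we see that, for large $N$, $g$ is a polynomial independent of $N$.
Write it as $g(u,y_0)$.

Given $(B,c)$, choose an ample class $h$.  For all large integers $l$
the classes $lh$, $c_1+lh,\dots,c_r+lh$ are very ample and define an
embedding of $B$ in some $U$.  Hence $\Phi(B,c)=\int_Bg(c,lh)$.  This
polynomial in $l$ is therefore constant, and $f=g(\cdot,0)$ satisfies
\eqref{equation;define}.

For $B=\PP^{n_1}\times\cdots\times\PP^{n_r}$ and $c$ the tuple of
hyperplane classes, \eqref{equation;define} gives the coefficient of
$x_1^{n_1}\cdots x_r^{n_r}$ in $f$.  This proves uniqueness, and
applying Lemma \ref{lemma;compare}\eqref{item;product} to a hyperplane
proves linearity over each $x_i$.  Compatibility with $\rho\colon
T'\to T$ follows from uniqueness, because $X_{c'}=X_{\rho(c')}$.

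For the same pairs $(B,c)$ we have
$H(X_c)=H_T(X)/(x_1^{n_1+1},\dots,x_r^{n_r+1})$.  By
\eqref{equation;define} the operations on $H_T(X)$ obtained from
$\GW^T_A$ by duality reduce to those on $H(X_c)$ obtained from
$\GW_A^{X_c}$.  If $A\in H_2(X)$ is a sum of classes of stable maps to
$X_c$, each summand lies in $H_2(X)$.  So the three properties for
$X_c$ give those for $\GW^T$ modulo $(x_1^{n_1+1},\dots,x_r^{n_r+1})$,
and the $n_i$ are arbitrary.
\end{proof}

\section{Canonical equivariant extensions}\label{section;extension}

We begin with a Hamiltonian $T$-manifold $M$.  We normalize the moment
map to have mean zero and write $\HH=H_T(M)$.  Let $\Lambda$ be the
field of formal series $\sum_ia_iq^{r_i}$ with $a_i\in\Q$, $r_i\in\R$
and $r_i\to\infty$.  For a finitely generated graded $R$-module $V$ put
$\hat V=\prod_d\Lambda\otimes V^d$.

Let $F=(\PP^1)^l$ with $l\le2$, let $\eps_i\in H^2(F)$ be the point
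classes of the factors, and let $\lambda_i\in\lat$.  The bundle
$$
\pi\colon X=M_{\lambda_1\eps_1+\dots+\lambda_l\eps_l}\longrightarrow F
$$
is a Hamiltonian $T$-manifold under the fibrewise action.  Moreover
$X_c$ is the bundle with fibre $M$ over $B\times F$ defined by the
class $c+\sum\lambda_i\eps_i$.  For $l=1$ we write $X=E_\lambda$ and for
$l=2$ we write $X=E_{\lambda\mu}$.  The restrictions of
$E_{\lambda\mu}$ to the two rulings and to the diagonal are
$E_\lambda$, $E_\mu$ and $E_{\lambda+\mu}$.

The homotopy quotient of $X$ is the bundle with fibre $M$ over
$BT\times F$ defined by the class $x+\sum\lambda_i\eps_i$.  This gives a
ring homomorphism $j\colon\HH\to H_T(X)$, which is compatible with the
restrictions just mentioned and satisfies $(j\alpha)|_M=\alpha$.  On
$E_\lambda$ we have
\begin{equation}\label{equation;taylor}
j(f\alpha)=f\,j\alpha+(\partial_\lambda f)\,\eps\,j\alpha
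\end{equation}
for $f\in R$, where $\partial_\lambda$ is the derivative in the
direction $\lambda$.  Put $w=j[\omega+\phi]$, and for $b\in H_2(F)=\Z^l$
put
$$
\langle\gamma_1,\dots,\gamma_k\rangle_b
=\sum_{\pi_*A=b}\GW_A^T(\gamma_1,\dots,\gamma_k)\,q^{w(A)}.
$$
The symplectic class of $X$ differs from $w$ by a class pulled back
from $F$, so this sum lies in $\hat R$ by Gromov compactness.  It
vanishes unless all components of $b$ are nonnegative.  For
$\alpha\in\HH$ define operations $*_b$ and $m_b(\alpha;\cdot,\cdot)$ on
$\hat H_T(X)$ by
$$
(\gamma_1*_b\gamma_2,\gamma_3)
=\langle\gamma_1,\gamma_2,\gamma_3\rangle_b,\qquad
\bigl(m_b(\alpha;\gamma_1,\gamma_2),\gamma_3\bigr)
=\langle j\alpha,\gamma_1,\gamma_2,\gamma_3\rangle_b.
$$
Let $\eta$ be a symbol of square zero.  On $\A_\alpha(X)=\hat
H_T^{\ev}(X)\oplus\eta\hat H_T(X)$ define
$$
(\gamma+\eta\zeta)\circ_b(\gamma'+\eta\zeta')=\gamma*_b\gamma'
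+\eta\bigl(\gamma*_b\zeta'+\gamma'*_b\zeta
+m_b(\alpha;\gamma,\gamma')\bigr).
$$
With formal variables $z_1,\dots,z_l$, the sum $\sum_bz^b*_b$ is the
equivariant quantum product, and $\sum_bz^b\circ_b$ is its first-order
deformation in the direction $j\alpha$.  By Proposition
\ref{proposition;equivariant} both are associative with unit $1$, and
the second is commutative.  For $X=M$ we drop the subscript $b$ and
write $\A_\alpha=\A_\alpha(M)$.

The divisor axiom gives
\begin{equation}\label{equation;divisor}
\eps_i\circ_0\gamma=\eps_i\gamma,\qquad
\eps_i\circ_b\gamma=0\quad\text{if $b\ne0$ and $b_i=0$,}
\end{equation}
and likewise for $*_b$.  If $e\in H(F)$ is the point class, then
\begin{equation}\label{equation;fibre}
(\gamma|_M,\beta)=(\gamma,e\,j\beta)
\end{equation}
for $\beta\in\HH$.  So by Lemma
\ref{lemma;compare}\eqref{item;product}, applied to $B\times\{\text{point}\}
\subset B\times F$ for all $(B,c)$, restriction to the fibre takes
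$*_0$ to $*$ and $\circ_0$ to $\circ$.

The \emph{deformed Seidel element} of $\lambda\in\lat$ is defined on
$E_\lambda$ by
$$
\Sigma_\lambda=(\eps\circ_1\eps)|_M=\sigma_\lambda+\eta D_\lambda\alpha
\in\A_\alpha.
$$
Here $\sigma_\lambda$ does not depend on $\alpha$, and
$D_\lambda\colon\HH\to\hat\HH$ is $\Q$-linear.  The following is a
version of Seidel's group law \cite{seidel}.

\begin{proposition}\label{proposition;group}
$\Sigma_{\lambda+\mu}=\Sigma_\lambda\circ\Sigma_\mu$ and $\Sigma_0=1$.
\end{proposition}

\begin{proof}
We work on $E_{\lambda\mu}$, where $e=\eps_1\eps_2$.  Use
\eqref{equation;fibre} and apply Lemma
\ref{lemma;compare}\eqref{item;product} to the two rulings and Lemma
\ref{lemma;compare}\eqref{item;diagonal} to the diagonal.  This gives
$$
(\eps_1\circ_{(1,0)}\eps_1)|_M=\Sigma_\lambda,\qquad
(\eps_2\circ_{(0,1)}\eps_2)|_M=\Sigma_\mu,\qquad
(e\circ_{(1,1)}e)|_M=\Sigma_{\lambda+\mu}.
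$$
For the product $\sum_bz^b\circ_b$, the square of the product of
$\eps_1$ and $\eps_2$ equals the product of their squares.  By
\eqref{equation;divisor} and $\eps_i^2=0$, the coefficient of $z_1z_2$
in this identity is
$$
e\circ_{(1,1)}e+2\,e\circ_0(\eps_1\circ_{(1,1)}\eps_2)
=(\eps_1\circ_{(1,0)}\eps_1)\circ_0(\eps_2\circ_{(0,1)}\eps_2).
$$
Restricting to the fibre, where $e$ vanishes, we get
$\Sigma_{\lambda+\mu}=\Sigma_\lambda\circ\Sigma_\mu$.

In particular $\Sigma_0$ is idempotent, so it remains to show that it
is invertible.  Give $E_0=M\times\PP^1$ a product almost complex
structure.  A stable map of degree one over $\PP^1$ has class
$A+[\PP^1]$, where $A=0$ or $\omega(A)\ge\hbar$ for a constant
$\hbar>0$.  For $A=0$ the curves in $M_c\times\PP^1$ are the lines
$\{\text{point}\}\times\PP^1$, which are regular and contribute $1$ to
$\sigma_0$.  Thus $\sigma_0-1$ involves only powers $q^t$ with
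$t\ge\hbar$.  The structure constants of $*$ involve no negative
powers, so a geometric series inverts $\sigma_0$.  Since $\eta^2=0$,
$\Sigma_0$ is invertible as well.
\end{proof}

\begin{lemma}\label{lemma;symbol}
$D_\lambda(f\alpha)=fD_\lambda\alpha+(\partial_\lambda
f)\,\sigma_\lambda*\alpha$ for all $f\in R$ and $\alpha\in\HH$.
\end{lemma}

\begin{proof}
By definition $(D_\lambda\alpha,\beta)=\langle
j\alpha,\eps,\eps,\eps\,j\beta\rangle_1$.  Hence
\eqref{equation;taylor} and the divisor axiom give
$$
D_\lambda(f\alpha)-fD_\lambda\alpha
=(\partial_\lambda f)\,\bigl(\eps*_1(\eps\,j\alpha)\bigr)\big|_M.
$$
The coefficient of $z$ in the associative law for $\eps$, $\eps$,
$j\alpha$ is
$$
\eps*_1(\eps\,j\alpha)+\eps\,(\eps*_1j\alpha)=(\eps*_1\eps)*_0j\alpha.
$$
Its restriction to the fibre is
$\bigl(\eps*_1(\eps\,j\alpha)\bigr)|_M=\sigma_\lambda*\alpha$.
\end{proof}

It follows that $\sigma_\lambda^{-1}*D_\lambda$ obeys the Leibniz rule.
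However, the term $m(\alpha;\sigma_\lambda,\sigma_\mu)$ in the group law
can prevent it from being additive in $\lambda$.  We correct this by
taking a logarithm.

\begin{lemma}\label{lemma;log}
On each commutative $\hat R$-algebra $\A$ which is free of finite rank
there is a homomorphism $\Log\colon\A^\times\to(\A,+)$ such that
$\Log(1+\nu)=\nu$ whenever $\nu^2=0$.  These maps commute with
$\m$-adically continuous homomorphisms of $\Lambda$-algebras.
\end{lemma}

\begin{proof}
The quotient $\A/\m^N\A$ is a finite-dimensional commutative algebra
over a field of characteristic zero.  Each of its units has a unique
Jordan decomposition $a=a_sa_u$ with $a_s$ semisimple and $a_u-1$
nilpotent.  The map $a\mapsto a_u$ is multiplicative and commutes with
algebra homomorphisms.  Let $\Log a$ be the finite sum
$-\sum_{i\ge1}(1-a_u)^i/i$ and pass to the limit over $N$.
\end{proof}

A \emph{connection} on $\HH$ is a family of $\Q$-linear maps
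$\nabla_\lambda\colon\HH\to\HH$ of degree $-2$ which is additive in
$\lambda\in\lat$ and satisfies
\begin{equation}\label{equation;leibniz}
\nabla_\lambda(f\alpha)=f\nabla_\lambda\alpha+(\partial_\lambda f)\alpha.
\end{equation}
A rule assigning a connection to every Hamiltonian torus manifold is
\emph{natural} if
$(\rho,\psi)^*\nabla_{\rho(\lambda')}=\nabla'_{\lambda'}(\rho,\psi)^*$
for all morphisms $(\rho,\psi)\colon(T',M')\to(T,M)$ and all $\lambda'$
in the lattice of $T'$.

\begin{proposition}\label{proposition;connection}
There is a natural connection which satisfies
\begin{equation}\label{equation;metric}
\partial_\lambda(\alpha,\beta)
=(\nabla_\lambda\alpha,\beta)+(\alpha,\nabla_\lambda\beta).
\end{equation}
\end{proposition}

\begin{proof}
Let $\hat\nabla_\lambda\alpha\in\hat\HH$ be the coefficient of $\eta$ in
$\Log\Sigma_\lambda$, computed in $\A_\alpha$.  It is additive in
$\lambda$ by Proposition \ref{proposition;group}.  We have
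$\Sigma_\lambda=\sigma_\lambda\circ(1+\eta\,\sigma_\lambda^{-1}*
D_\lambda\alpha)$, the inverse being taken with respect to $*$.  Hence
$$
\hat\nabla_\lambda\alpha=\sigma_\lambda^{-1}*D_\lambda\alpha
+K_\lambda(\alpha),
$$
where $K_\lambda(\alpha)$ is the coefficient of $\eta$ in the logarithm
of $\sigma_\lambda\in\A_\alpha$.

We claim that $K_\lambda$ is $R$-linear.  On $M$ the expression
$m(\alpha;\gamma,\gamma')$ is $R$-linear in $\alpha$.  Therefore the
formula defining $\circ$, with $m(\cdot\,;\gamma,\gamma')$ in place of
$m(\alpha;\gamma,\gamma')$, defines a product on
$$
\mathcal U=\hat\HH^{\ev}\oplus\eta\Hom_R(\HH,\hat\HH).
$$
The evaluation maps $\mathcal U\to\A_\alpha$ are multiplicative and
jointly injective, so $\mathcal U$ is a commutative associative
algebra.  The element $\sigma_\lambda$ is a unit of $\mathcal U$.  By
Lemma \ref{lemma;log} the coefficient of $\eta$ in its logarithm is an
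element of $\Hom_R(\HH,\hat\HH)$ whose value at $\alpha$ is
$K_\lambda(\alpha)$.  This proves the claim.  By Lemma
\ref{lemma;symbol}, $\hat\nabla_\lambda$ is therefore $\Q$-linear and
satisfies \eqref{equation;leibniz}.

To check naturality, identify $M'$ with $M$ by means of $\psi$ and put
$\lambda=\rho(\lambda')$.  Then $E_{\lambda'}=E_\lambda$, and $\rho^*$
commutes with $j$, with the pairings and, by Proposition
\ref{proposition;equivariant}, with the brackets $\langle\cdots\rangle_b$.
The image of $\rho^*$ generates $T'$-equivariant cohomology as a
module.  Hence $\rho^*$ defines a continuous algebra homomorphism
$\A_\alpha\to\A'_{\rho^*\alpha}$ which sends $\Sigma_\lambda$ to
$\Sigma'_{\lambda'}$.  By Lemma \ref{lemma;log} we get
$\rho^*\hat\nabla_\lambda=\hat\nabla'_{\lambda'}\rho^*$.

For $\alpha\in\HH^k$ let $\nabla^0_\lambda\alpha$ be the coefficient of
$q^0$ in the component of $\hat\nabla_\lambda\alpha$ lying in
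$\Lambda\otimes\HH^{k-2}$.  This operation preserves additivity, the
Leibniz rule and naturality, so $\nabla^0$ is a natural connection.
Since the pairing is perfect, the equation
$$
\partial_\lambda(\alpha,\beta)
=(\nabla^0_\lambda\alpha,\beta)+(\alpha,\nabla^1_\lambda\beta)
$$
defines a second natural connection $\nabla^1$.  By graded symmetry
this equation also holds with $\nabla^0$ and $\nabla^1$ interchanged.
So $\nabla=\frac12(\nabla^0+\nabla^1)$ satisfies
\eqref{equation;metric}.
\end{proof}

We can now prove the main result.

\begin{theorem}[canonical equivariant formality]\label{theorem;main}
To every Hamiltonian action of a compact connected Lie group $G$ on a
compact connected symplectic manifold $M$ there is attached a
degree-preserving linear map $s\colon H(M;\Q)\to H_G(M;\Q)$ with the
following properties.
\begin{enumerate}
\item\label{item;section}
$p\circ s=\id$.  Hence $f\otimes a\mapsto fs(a)$ is an isomorphism of
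$H(BG)$-modules $H(BG)\otimes H(M)\to H_G(M)$.
\item\label{item;natural}
$(\rho,\psi)^*\circ s=s'\circ\psi^*$ for every morphism
$(\rho,\psi)\colon(G',M')\to(G,M)$.
\item\label{item;pairing}
$\int_Ms(a)s(a')=\int_Maa'$ for all $a$, $a'\in H(M)$.
\end{enumerate}
\end{theorem}

\begin{proof}
First let $G=T$ be a torus.  Let $\lambda_1,\dots,\lambda_r$ be the
basis of $\lat$ dual to $x_1,\dots,x_r$ and put
$$
\N=\sum_ix_i\nabla_{\lambda_i}\colon\HH\longrightarrow\m\HH.
$$
This operator preserves the degree.  By \eqref{equation;leibniz} and
Euler's identity it preserves each $\m^d\HH$ and acts on
$\m^d\HH/\m^{d+1}\HH$ as multiplication by $d$.  The filtration is
finite in each degree, so $\N$ is invertible on $\m\HH$ and
$\HH=\ker\N\oplus\m\HH$.  Thus $p\colon\ker\N\to H(M)$ is bijective, and
we let $s$ be its inverse.  This gives \eqref{item;section}, the second
assertion being the Leray-Hirsch theorem.

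For a morphism $(\rho,\psi)$ write
$\rho(\lambda_k')=\sum_in_{ik}\lambda_i$, so that
$\rho^*x_i=\sum_kn_{ik}x_k'$.  Additivity and naturality of $\nabla$ give
$$
(\rho,\psi)^*\N=\sum_{i,k}n_{ik}x_k'\,(\rho,\psi)^*\nabla_{\lambda_i}
=\sum_kx_k'\,(\rho,\psi)^*\nabla_{\rho(\lambda_k')}=\N'(\rho,\psi)^*.
$$
Hence $(\rho,\psi)^*$ maps $\ker\N$ to $\ker\N'$, which proves
\eqref{item;natural}.  By \eqref{equation;metric} the polynomial
$(s(a),s(a'))$ is annihilated by $\sum_ix_i\partial_{\lambda_i}$.  It is
therefore equal to its value $\int_Maa'$ at the origin.

Now let $G$ be arbitrary, with maximal torus $T$ and Weyl group $W$.
Restriction identifies $H_G(M)$ with $H_T(M)^W$ and $H(BG)$ with $R^W$.
An element of the normalizer of $T$ defines an automorphism of $(T,M)$,
which acts trivially on $H(M)$ because $G$ is connected.  By
\eqref{item;natural} for tori, the section for $T$ takes values in
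$H_T(M)^W$, and so defines a section $s$ for $G$ satisfying
\eqref{item;section} and \eqref{item;pairing}.  Maximal tori are
conjugate and inner automorphisms act trivially on $H_G(M)$, so by
\eqref{item;natural} for tori $s$ does not depend on $T$.  Given a
morphism $(\rho,\psi)$ we may therefore choose the maximal tori so that
$\rho(T')\subset T$.  Then \eqref{item;natural} follows from the case
of tori.
\end{proof}

Explicitly, if $G$ is a torus and $\alpha$ is any equivariant extension
of $a\in H^k(M)$, then
$$
s(a)=\prod_{1\le d\le k/2}\Bigl(1-\frac{\N}{d}\Bigr)\alpha.
$$

\begin{example}
The theorem fails over the integers.  Let the circle rotate $S^2$, let
$u$ generate $H^2(BS^1;\Z)$ and let $a$ generate $H^2(S^2;\Z)$.  An
extension of $a$ restricts to $ku$ and $k'u$ at the poles, where
$k-k'=\pm1$.  A half-turn exchanging the poles is equivariant with
respect to inversion of the circle.  So \eqref{item;natural} forces
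$k=-k'=\pm\frac12$.
\end{example}

\section{Symplectic Hodge theory and the $d_G\delta$-lemma}
\label{section;hodge}

From now on coefficients are real and $M$ is a Hamiltonian $G$-manifold
of dimension $2n$.  We follow the conventions of \cite{lin-sjamaar}.
The Cartan complex $\Omega_G=(S\g^*\otimes\Omega(M))^G$ has differential
$d_G=d+\partial$, where
$(\partial\alpha)(\xi)=-\iota(\xi)\alpha(\xi)$.  The symbol $*$ now
denotes the symplectic star operator.  It satisfies $*^2=\id$ and
$\alpha\wedge\beta=\pm{*}\alpha\wedge{*}\beta$ in complementary degrees.
On $k$-forms $\delta=(-1)^{k+1}{*}d{*}$, and $\delta$ anticommutes with
$d$ and $\partial$.  Let $\Pi$ be the Poisson bivector, let $L$ be
multiplication by $\omega$, and let the moment map $\phi$ act on
$\Omega_G$ by multiplication.  Then
\begin{equation}\label{equation;commutators}
[\iota(\Pi),d]=\delta,\qquad[\iota(\Pi),\delta]=0,\qquad
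[\delta,L]=-d,\qquad[\delta,\phi]=\partial;
\end{equation}
see \cite{yan} and \cite[Proposition 2.5]{lin-sjamaar}.  The words
\emph{coclosed} and \emph{coexact} refer to $\delta$, and
\emph{harmonic} means closed and coclosed.  By Stokes' theorem
\begin{equation}\label{equation;stokes}
\int_M\alpha\wedge\beta=0\quad
\text{if $\alpha$ is coexact and $\beta$ is coclosed.}
\end{equation}

For $k\le n$ a $k$-form $\alpha$ is \emph{primitive} if
$L^{n-k+1}\alpha=0$.  In that case $*\alpha$ is a nonzero constant
multiple of $L^{n-k}\alpha$, so closed primitive forms are harmonic.  A
class $a\in H^k(M)$ with $[\omega]^{n-k+1}a=0$ has an invariant
primitive representative (cf.\ \cite{yan}).  Indeed, $L^{n-k+1}$ is
bijective on $(k-1)$-forms, so for any representative $\alpha$ we can
write $L^{n-k+1}\alpha=dL^{n-k+1}\beta$.  Then we average
$\alpha-d\beta$ over $G$.

We use the Kirwan-Ginzburg theorem in the following form, which says
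that the spectral sequence of the Cartan complex degenerates (see also
\cite[Lemma 5.4]{allday}).

\begin{lemma}\label{lemma;zigzag}
Suppose $\zeta_0,\dots,\zeta_{i-1}\in\Omega_G$ satisfy $d\zeta_0=0$ and
$d\zeta_l+\partial\zeta_{l-1}=0$ for $0<l<i$.  Then
$\partial\zeta_{i-1}\in d\Omega_G$.
\end{lemma}

When $M$ has the strong Lefschetz property, the section $s_\LS$ of Lin
and Sjamaar is described as follows \cite[Section 3]{lin-sjamaar}.  For
each invariant harmonic form $\alpha$ there is $\beta\in\Omega_G$,
vanishing at $0\in\g$, such that $d_G(\alpha+\delta\beta)=0$.  For any
such $\beta$ we have $s_\LS[\alpha]=[\alpha+\delta\beta]$.

\begin{corollary}\label{corollary;splice}
The rule $s_\LS$ extends to a rule defined on all compact Hamiltonian
manifolds which has the three properties of Theorem \ref{theorem;main}
over $\R$.
\end{corollary}

\begin{proof}
The description just given is preserved by morphisms, and $s_\LS$
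preserves the pairing by \eqref{equation;stokes}.  Morphisms also
preserve the strong Lefschetz property.  So we can use $s_\LS$ when the
property holds and $s\otimes\R$ when it fails.
\end{proof}

The next example shows that no extension of $s_\LS$ is continuous in
$\omega$.  Manifolds of this kind were used by Karshon \cite{karshon}
and Cho \cite{cho}.

\begin{example}\label{example;pole}
Let the circle act on a six-dimensional strong Lefschetz manifold, with
equivariant parameter $u$ and $\omega_G=[\omega+u\phi]$.  Let $a$,
$b\in H^2(M)$ be annihilated by $[\omega]^2$ and let $a_G$, $b_G$ be
any equivariant extensions.  We claim that
\begin{equation}\label{equation;six}
2\int_Ms_\LS([\omega]a)\,\omega_G\,b_G=\int_M\omega_G^2\,a_Gb_G.
\end{equation}
Choose invariant primitive representatives $\alpha$, $\beta$ and write
$a_G=[\alpha+uf]$ and $b_G=[\beta+ug]$.  The forms $\omega\alpha$ and
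$\omega\beta$ are harmonic by \eqref{equation;commutators}, so
$s_\LS([\omega]a)=[\omega\alpha+u\gamma+u^2\gamma']$ with $\gamma$
coexact.  We have $\omega^2\alpha=\omega^2\beta=0$, and
$\int_M\gamma\,\omega\beta=0$ by \eqref{equation;stokes}.  Hence both
sides of \eqref{equation;six} equal $2u\int_M\phi\,\omega\alpha\beta$.

On the torus $Y=\R^4/\Z^4$ put
$$
\sigma=dx_1\wedge dx_2+dx_3\wedge dx_4,\qquad
c=dx_1\wedge dx_3+dx_4\wedge dx_2.
$$
Then $c^2=\sigma^2$ and $\sigma c=0$.  Let $M\to Y$ be the $S^2$-bundle
associated to the circle bundle with Chern form $c$, and let the circle
rotate the fibres.  Let $\tau$ be the coupling form, scaled so that its
equivariant class $h$ restricts to $\pm(c+u)$ on the two fixed
sections.  Then
$$
H_{S^1}(M)=H(Y)[u,h]\big/\bigl(h^2-(c+u)^2\bigr).
$$
Since $(\sigma+tc)^2=(1+t^2)\sigma^2$, the form $\omega_z=\sigma+z\tau$
is symplectic for every $z>0$, and we can take $\omega_G=\sigma+zh$.
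On $H^1(M)$ the class $[\omega_z]^2$ acts as $2z\sigma h$, which is
injective.  On the orthogonal complement of $\sigma$ in $H^2(Y)$ the
class $[\omega_z]$ acts as $zh$.  It maps $\sigma$ and $h$ to
$\sigma^2+z\sigma h$ and $z\sigma^2+\sigma h$.  So the strong Lefschetz
property holds exactly when $z\ne1$.

The classes $a=(1+z^2)\sigma-2zh$ and $b=c$ are annihilated by
$[\omega_z]^2$, and $[\omega_z]a=(1-z^2)(\sigma^2-z\sigma h)$.  In
equivariant cohomology $\omega_G^2c=z^2(2uc^2+u^2c)$.  Hence
\eqref{equation;six} gives
$$
\int_Ms_\LS(\sigma^2-z\sigma h)\,(\sigma+zh)\,c
=-\frac{2z^3}{1-z^2}\,u\int_Mc^2h,
$$
and $\int_Mc^2h\ne0$.  Thus $s_\LS$ is unbounded as $z\to1$.  The
formula also shows that for transcendental $z$ the section $s_\LS$ is
not defined over $\Q$, so that it differs from $s$.
\end{example}

We turn to the $d_G\delta$-lemma.  We say that it \emph{holds in degree
$l$} if every $\alpha\in\Omega_G^l$ which satisfies
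$d_G\alpha=\delta\alpha=0$ and lies in the image of $d_G$ or of
$\delta$ is of the form $d_G\delta\beta$.  For $k\le n-1$ the manifold
$M$ is \emph{$k$-Lefschetz} if $[\omega]^{n-l}\colon H^l(M)\to
H^{2n-l}(M)$ is bijective for all $l\le k$.  Fern\'andez, Mu\~noz and
Ugarte \cite[Theorem 1.4]{fmu} proved that the ordinary $d\delta$-lemma
then holds in all degrees $l\le k$.  By averaging, it also holds on the
spaces $(S^i\g^*\otimes\Omega^l(M))^G$ for these $l$.

\begin{theorem}[$d_G\delta$-lemma]\label{theorem;dgdelta}
Let $0\le k\le n-1$.  The $d_G\delta$-lemma holds in all degrees $l\le
k$ if and only if $M$ is $k$-Lefschetz.  It holds in all degrees if and
only if $M$ has the strong Lefschetz property.
\end{theorem}

\begin{proof}
Assume that $M$ is $k$-Lefschetz.  Let $\alpha$ be as in the
definition, of degree $l\le k$, and let $\alpha_i$ be its component of
lowest polynomial degree.  This component is harmonic, and it is
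coexact if $\alpha$ is.  If $\alpha=d_G\gamma$, then Lemma
\ref{lemma;zigzag} applies to the components
$\gamma_0,\dots,\gamma_{i-1}$ of $\gamma$ and shows that
$\alpha_i=\partial\gamma_{i-1}+d\gamma_i$ is exact.  In either case
$\alpha_i=d\delta\beta_i$.  The form $\alpha-d_G\delta\beta_i$ satisfies
the same hypotheses as $\alpha$ and starts in a higher polynomial
degree, so after finitely many steps we reach zero.  This is the
induction of \cite[Theorem 3.9]{lin-sjamaar}, where it is carried out
in all degrees for strong Lefschetz manifolds.

Conversely, let $l\ge1$ be the least degree in which the Lefschetz map
is not bijective, and choose $a\ne0$ in $H^l(M)$ with
$[\omega]^{n-l}a=0$.  Let $\zeta_0$ be an invariant primitive
representative of $a$.  Then $*\zeta_0$ is exact, so $\zeta_0$ is
coexact.  Suppose we have found coexact forms
$\zeta_m\in(S^m\g^*\otimes\Omega^{l-2m}(M))^G$ for $0<m<i$ with
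$d\zeta_m+\partial\zeta_{m-1}=0$.  Then $\partial\zeta_{i-1}$ is
coclosed, it is exact by Lemma \ref{lemma;zigzag}, and its form degree
is less than $l$.  Since $M$ is $(l-1)$-Lefschetz, we have
$\partial\zeta_{i-1}=-d\delta\beta_i$, and we put
$\zeta_i=\delta\beta_i$.  The finite sum $\sum_i\zeta_i$ is coexact and
equivariantly closed.  It is not equivariantly exact, because it
extends $a$.  So the $d_G\delta$-lemma fails in degree $l$.
\end{proof}

Finally consider the periodic double complex
$\Omega^{ij}_{G,\mathrm{per}}=\Omega_G^{j-i}$ with differentials
$\delta$ and $d_G$.  Lin and Sjamaar deduced the following statement
from the $d_G\delta$-lemma in the strong Lefschetz case \cite[Corollary
3.10]{lin-sjamaar}, and conjectured that for the vertical filtration it
holds in general.  For the trivial group it is due to Brylinski
\cite{brylinski}.  The first conjugation in the proof is a known
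device; see \cite{dsv}.

\begin{theorem}\label{theorem;periodic}
For every compact Hamiltonian $G$-manifold, both spectral sequences of
$\Omega_{G,\mathrm{per}}$ degenerate at the first term.
\end{theorem}

\begin{proof}
We must show that every $d_G$-cocycle is the constant term of a
$(d_G+t\delta)$-cocycle in $\Omega_G[[t]]$, and that every
$\delta$-cycle is the constant term of a $(\delta+td_G)$-cocycle.  The
first assertion follows from
$$
e^{t\iota(\Pi)}d_G\,e^{-t\iota(\Pi)}=d_G+t\delta,
$$
which holds by \eqref{equation;commutators} because $\iota(\Pi)$
commutes with $\partial$.

For the second let $\kappa=[d,\phi]=[L,\partial]$ be multiplication by
$d\phi$ and put $V=L-\phi$.  Then $[V,\delta]=d_G$, $[V,d_G]=2\kappa$
and $[V,\kappa]=0$.  Therefore
\begin{equation}\label{equation;conjugate}
e^{tV}(\delta-t^2\kappa)e^{-tV}=\delta+td_G.
\end{equation}
Taking the commutator of $\delta=(-1)^{k+1}{*}d{*}$ with $\phi$ gives
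$\partial=(-1)^{k+1}{*}\kappa{*}$.  Thus on $k$-forms
$$
(\delta-t^2\kappa)\,{*}=(-1)^{k+1}\,{*}\,(d-t^2\partial).
$$
Let $\alpha\in\Omega_G$ be coclosed.  We may assume it is homogeneous
in both gradings.  Then $\zeta_0=*\alpha$ is closed, and Lemma
\ref{lemma;zigzag} gives homogeneous $\zeta_i$ with
$d\zeta_i+\partial\zeta_{i-1}=0$ for all $i\ge1$.  The sum
$\zeta=\sum_i(-t^2)^i\zeta_i$ is annihilated by $d-t^2\partial$, and
its terms have form degrees of the same parity.  By
\eqref{equation;conjugate}, $e^{tV}{*}\zeta$ is a
$(\delta+td_G)$-cocycle, and its constant term is $\alpha$.
\end{proof}

\end{document}
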